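\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Saghin's entropy inequality from Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saghin bounded the metric entropy of a $C^1$ partially hyperbolic diffeomorphism by the integrated volume growth of the unstable bundle plus a center-stable Lyapunov term. We give a short proof that uses no invariant manifolds, plaque families, cone fields, foliations or sets of typical points. We record the center-stable coordinate of an orbit at time $0$ and its unstable coordinate at time $n$. By Brouwer's theorem the resulting map covers a box, and its Jacobian is at most a constant times the unstable Jacobian.
\end{abstract}

\maketitle

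\section{Introduction}

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$. Let $TM=E\oplus F$ be a continuous $Df$-invariant splitting, with $d=\dim E\ge1$ and $u=\dim F\ge1$. Write $m(A)=\|A^{-1}\|^{-1}$. The splitting is \emph{dominated}, respectively $F$ is \emph{uniformly expanding}, if there are $C>0$ and $0<\theta<1$ such that for all $x\in M$ and $n\ge1$
\[
\|Df^n|_{E_x}\|\le C\theta^n\, m(Df^n|_{F_x}),
\qquad\text{respectively}\qquad
m(Df^n|_{F_x})\ge C^{-1}\theta^{-n}.
\]
The lower and upper \emph{integrated volume growth} of $F$ are
\[
\underline v=\liminf_{n\to\infty}\frac{\log V_n}{n},\qquad
\overline v=\limsup_{n\to\infty}\frac{\log V_n}{n},\qquad
V_n=\int_M|\det(Df^n|_{F_y})|\,dy .
\]

\begin{theorem}[Saghin {\cite[Theorem 1.1]{S}}]\label{main}
Suppose that $E\oplus F$ is dominated and $F$ is uniformly expanding. Let $\mu$ be an ergodic invariant probability measure, and let $\lambda$ be its largest Lyapunov exponent on $E$. Then
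\[
h_\mu(f)\le \underline v+d\max\{\lambda,0\}.
\]
\end{theorem}

Saghin states the inequality with $\overline v$ in place of $\underline v$, and writes the last term as $\dim(E^{cs})\lambda^+_{E^{cs}}$. This term has to be read as a positive part. Indeed, a linear Anosov map of $\mathbb T^2$ with Haar measure has $h_\mu=\overline v$ and $\lambda<0$. The formulation above, including the standard definition of domination, is the one recorded by Zang \cite{Z}, who notes that Saghin's proof also gives $\underline v$.

\subsection*{Previous work}
Przytycki \cite{P} bounded entropy by integrated volume growth for $C^{1+\alpha}$ diffeomorphisms. Newhouse \cite{N} proved related bounds for maps, and Kozlovski \cite{K} proved equality for $C^\infty$ maps. As explained in \cite{S}, in class $C^{1+\alpha}$ Kozlovski's work gives a sharper last term, the sum of the positive exponents on $E$. These upper bounds use Pesin theory.

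In class $C^1$, Saghin's proof uses locally invariant center-stable plaques. On a set of large measure he controls their iterates by a lemma of Abdenur, Bonatti and Crovisier \cite{ABC}. He then iterates the leaves of an auxiliary foliation tangent to an unstable cone field, integrates over the plaque, and applies Katok's entropy formula.

Guo, Liao, Sun and Yang \cite{GLSY} proved a similar estimate for dominated splittings; for this paper we rely on the accounts in \cite{YZ,Z}. Yang and Zang \cite[\S2.1]{YZ} obtained $h_\mu(f)\le\underline v$ when the exponents are negative on $E$ and nonnegative on $F$. Their proof uses the nonuniform stable manifold theorem of \cite{ABC}, return times to a good set, disks tangent to cones, and Katok's formula.

There are also entropy bounds in terms of the largest volume growth of an unstable leaf, for example in \cite{HSX}. That growth rate is at least $\overline v$ and can be strictly larger \cite{Z}, so those bounds do not directly give Theorem~\ref{main}.

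\subsection*{What is new}
The contribution of this note is the proof. We keep the strategy, going back to Przytycki, of bounding the integral of the Jacobian over a Bowen ball from below. We simplify it in two ways.
\begin{enumerate}
\item No submanifold is constructed or iterated. The plaques, cones and foliations are replaced by one application of Brouwer's theorem (Lemma~\ref{cover}) and the expansion of one determinant (Lemma~\ref{jac}).
\item The resulting bound \eqref{local} holds at every point and for every time. So there are no good sets or waiting times to choose. The measure $\mu$ appears only in the last few lines.
\end{enumerate}
Section~\ref{proof} is the entire proof. Section~\ref{ext}, which is not needed for Theorem~\ref{main}, shows that a different choice of radii removes the expansion hypothesis and recovers the bound of Yang and Zang.

The fixed point device is classical in other contexts. Prescribing one coordinate at each end of an orbit segment is Shilnikov's boundary value problem \cite{Sh}. Finding orbits through a chain of boxes by a topological argument is the method of covering relations; see \cite{ZG}. Here we combine it with the area formula.

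\subsection*{Tools}
We use three textbook facts.

\smallskip\noindent
\emph{Brouwer's theorem.} A continuous self-map of a nonempty compact convex subset of a finite-dimensional vector space has a fixed point.

\smallskip\noindent
\emph{The area inequality.} If $\Psi$ is a $C^1$ map from an open set $U\subset M$ to a Euclidean space of dimension $\dim M$, then $\vol\Psi(U)\le\int_U|\det D\Psi|$. Injectivity is not required.

\smallskip\noindent
\emph{The variational inequality} \cite[Theorems 9.4 and 9.10]{W}. Let $g:M\to M$ and $\varphi:M\to\mathbb R$ be continuous. Call $S\subset M$ \emph{$(n,\delta)$-separated} if any distinct $x,x'\in S$ satisfy $\dist(g^kx,g^kx')>\delta$ for some $0\le k<n$. Every $g$-invariant probability measure $\mu$, ergodic or not, satisfies
\begin{equation}\label{vp}
h_\mu(g)+\int\varphi\,d\mu\le
\lim_{\delta\to0}\liminf_{n\to\infty}\frac1n\log\,
\sup_S\sum_{x\in S}\exp\sum_{k=0}^{n-1}\varphi(g^kx),
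\end{equation}
where $S$ ranges over the $(n,\delta)$-separated sets.

\section{Proof of Theorem \ref{main}}\label{proof}

For every large $N$, domination and expansion show that $g=f^N$ satisfies $m(Dg|_{F_x})\ge\|Dg|_{E_x}\|+2$ for all $x$. Fix such an $N$ and put
\[
a(x)=1+\|Dg|_{E_x}\|,\qquad a_n(x)=\prod_{k=0}^{n-1}a(g^kx),\qquad a_0=1 .
\]
Thus
\begin{equation}\label{gap}
\|Dg|_{E_x}\|+1\le a(x)\le m(Dg|_{F_x})-1 .
\end{equation}

Decompose $v\in T_xM$ as $v^E+v^F$ and set $|v|=\max\{\|v^E\|,\|v^F\|\}$. This norm is uniformly equivalent to the Riemannian norm, and $\|v\|\le2|v|$. For small $v$ write
\[
\exp_{gx}^{-1}\bigl(g(\exp_xv)\bigr)=Dg\,v+R_x(v).
\]
Since $g$ is $C^1$ and $M$ is compact, $R_x(v)=o(|v|)$ uniformly in $x$. Take any $r>0$ so small that $3r$ is less than the injectivity radius, $R_x$ is defined on $\{|v|\le r\}$ for every $x$, and
\begin{equation}\label{rem}
|R_x(v)|\le|v|\qquad\text{whenever }|v|\le r .
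\end{equation}

Given $x\in M$ and $n\ge1$, let $x_k=g^kx$. On the open Bowen ball
\[
B_n(x)=\{y\in M:\ \dist(g^ky,x_k)<3r\text{ for }0\le k\le n\}
\]
define the $C^1$ map
\[
\Psi:B_n(x)\to E_{x_0}\times F_{x_n},\qquad
\Psi(y)=\Bigl((\exp_{x_0}^{-1}y)^E,\ (\exp_{x_n}^{-1}g^ny)^F\Bigr).
\]
The target carries the product Euclidean structure. The two projections are fixed linear maps of $T_{x_0}M$ and $T_{x_n}M$, so no smoothness of the bundles is involved.

\begin{lemma}\label{cover}
The image of $\Psi$ contains every $(p,q)$ with $\|p\|\le r/a_n(x)$ and $\|q\|\le r$.
\end{lemma}

\begin{proof}
Put $\rho_k=r\,a_k(x)/a_n(x)$. Then $\rho_k\le r$, $\rho_{k+1}=a(x_k)\rho_k$, $\|p\|\le\rho_0$ and $\|q\|\le\rho_n$. On the compact convex set
\[
K=\{(v_0,\dots,v_n):\ v_k\in T_{x_k}M,\ |v_k|\le\rho_k\}
\]
define a continuous map $(v_k)\mapsto(w_k)$ by
\begin{align*}
w_0^E&=p, & w_{k+1}^E&=Dg\,v_k^E+R_{x_k}(v_k)^E,\\
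w_n^F&=q, & w_k^F&=Dg^{-1}\bigl(v_{k+1}^F-R_{x_k}(v_k)^F\bigr),
\end{align*}
for $0\le k<n$. By \eqref{gap} and \eqref{rem},
\[
\|w_{k+1}^E\|\le(a(x_k)-1)\rho_k+\rho_k=\rho_{k+1},\qquad
\|w_k^F\|\le\frac{\rho_{k+1}+\rho_k}{a(x_k)+1}=\rho_k .
\]
So the map sends $K$ into $K$, and by Brouwer's theorem it has a fixed point $(v_k)$. The fixed point equations say that
\[
v_0^E=p,\qquad v_n^F=q,\qquad v_{k+1}=Dg\,v_k+R_{x_k}(v_k)\quad(0\le k<n).
\]
Hence $y=\exp_{x_0}v_0$ satisfies $g^ky=\exp_{x_k}v_k$ for $0\le k\le n$. Since $\|v_k\|\le2r$, we have $y\in B_n(x)$ and $\Psi(y)=(p,q)$.
\end{proof}

\begin{lemma}\label{jac}
There is a constant $C'$, independent of $x$ and $n$, such that $|\det D_y\Psi|\le C'\,|\det(Dg^n|_{F_y})|$ for all $y\in B_n(x)$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $e_1,\dots,e_d$ of $E_y$. By the singular value decomposition, take an orthonormal basis $e_{d+1},\dots,e_{d+u}$ of $F_y$ whose images under $Dg^n$ are orthogonal. With $s_j=\|Dg^ne_j\|$ we have
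\[
s_{d+1}\cdots s_{d+u}=|\det(Dg^n|_{F_y})| .
\]
These factors are the $u$ largest of the $s_j$, because \eqref{gap} gives $\|Dg^n|_{E_y}\|\le a_n(y)\le m(Dg^n|_{F_y})$.

By compactness, the derivatives of $(\exp_z^{-1})^E$ and $(\exp_z^{-1})^F$ on the ball $B(z,3r)$ are bounded by a constant $L$ independent of $z$. Form the matrix with columns $D_y\Psi(e_j)$, using orthonormal bases of $E_{x_0}$ and $F_{x_n}$. In column $j$, the first $d$ entries are at most $L$ in absolute value, and the last $u$ are at most $Ls_j$. Each term in the expansion of its determinant takes its entries in the last $u$ rows from $u$ different columns. Therefore
\[
|\det D_y\Psi|\cdot\|e_1\wedge\dots\wedge e_{d+u}\|
\le(d+u)!\,L^{d+u}\,s_{d+1}\cdots s_{d+u}.
\]
Finally, $\|e_1\wedge\dots\wedge e_{d+u}\|$ is bounded away from zero, because the angle between $E$ and $F$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
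By Lemma~\ref{jac}, the area inequality and Lemma~\ref{cover}, there is $c>0$ such that for all $x$ and $n$
\begin{equation}\label{local}
\int_{B_n(x)}|\det(Dg^n|_{F_y})|\,dy\ \ge\ \frac{\vol\Psi(B_n(x))}{C'}\ \ge\ c\,a_n(x)^{-d}.
\end{equation}
If $S$ is $(n,6r)$-separated for $g$, then the balls $B_n(x)$, $x\in S$, are disjoint. Summing \eqref{local} gives
\[
c\sum_{x\in S}a_n(x)^{-d}\le V_{nN}.
\]
The ratios $V_{k+1}/V_k$ are bounded away from $0$ and $\infty$, so $\liminf_n\frac1n\log V_{nN}=N\underline v$. Since $r$ can be arbitrarily small, \eqref{vp} with $\varphi=-d\log a$ yields
\[
h_\mu(g)-d\int\log a\,d\mu\le N\underline v .
\]
As $h_\mu(g)=Nh_\mu(f)$, we have shown that for every large $N$
\[
h_\mu(f)\le\underline v+d\int\frac1N\log\bigl(1+\|Df^N|_{E_x}\|\bigr)\,d\mu(x).
\]
The integrand is bounded uniformly in $N$ and $x$. It tends to $\max\{\lambda,0\}$ almost everywhere, because $\frac1N\log\|Df^N|_{E_x}\|\to\lambda$ almost everywhere. Letting $N\to\infty$ finishes the proof.
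\end{proof}

\section{The same proof without expansion}\label{ext}

\begin{theorem}\label{dom}
Suppose only that $E\oplus F$ is dominated. Let $\mu$ be ergodic, with largest exponent $\lambda$ on $E$ and smallest exponent $\chi$ on $F$. Then
\[
h_\mu(f)\le\underline v+d\max\{\lambda,0\}+u\max\{-\chi,0\}.
\]
\end{theorem}

In particular $h_\mu(f)\le\underline v$ whenever $\lambda\le0\le\chi$. This contains the upper bound of \cite[\S2.1]{YZ}.

\begin{proof}
For every large $N$, the map $g=f^N$ satisfies $4\|Dg|_{E_x}\|\le m(Dg|_{F_x})$ for all $x$. Put
\[
\alpha(x)=\max\{1,\,2\|Dg|_{E_x}\|\},\qquad
\beta(x)=\min\{1,\,\tfrac12m(Dg|_{F_x})\},
\]
and now let $a=\alpha\beta$. Then $a(x)$ is the point of the interval $[\,2\|Dg|_{E_x}\|,\ \frac12m(Dg|_{F_x})\,]$ nearest to $1$. With $\varepsilon=\min_x\|Dg|_{E_x}\|>0$ we get, in place of \eqref{gap},
\[
\|Dg|_{E_x}\|+\varepsilon\le a(x)\le m(Dg|_{F_x})-\varepsilon .
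\]
Take $r$ so small that \eqref{rem} holds in the form $|R_x(v)|\le\varepsilon|v|$, and use the radii
\[
\rho_k=r\prod_{0\le j<k}\beta(x_j)\prod_{k\le j<n}\alpha(x_j)^{-1}.
\]
Again $\rho_k\le r$ and $\rho_{k+1}=a(x_k)\rho_k$. The two estimates in the proof of Lemma~\ref{cover} become
\[
\|w_{k+1}^E\|\le(a(x_k)-\varepsilon)\rho_k+\varepsilon\rho_k=\rho_{k+1},\qquad
\|w_k^F\|\le\frac{\rho_{k+1}+\varepsilon\rho_k}{a(x_k)+\varepsilon}=\rho_k .
\]
So the image of $\Psi$ contains $\{\|p\|\le\rho_0\}\times\{\|q\|\le\rho_n\}$. Lemma~\ref{jac} and its proof are unchanged. Thus \eqref{local} holds with right side a constant multiple of
\[
\rho_0^{\,d}\rho_n^{\,u}=r^{d+u}\exp\sum_{k=0}^{n-1}\varphi(x_k),
\qquad \varphi=-d\log\alpha+u\log\beta .
\]
Summing over separated sets and applying \eqref{vp} as before gives
\[
h_\mu(f)\le\underline v+d\int\frac{\log\alpha}{N}\,d\mu-u\int\frac{\log\beta}{N}\,d\mu .
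\]
As $N\to\infty$, the two integrands stay uniformly bounded and tend almost everywhere to $\max\{\lambda,0\}$ and $\min\{\chi,0\}$, respectively.
\end{proof}

\end{document}
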